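\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Growth of Sobolev norms via comparison of rotation numbers]{Growth of Sobolev Norms in 1-d Quantum Harmonic Oscillator via Comparison of Rotation Numbers}
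\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo, Liang and Zhao on the growth of Sobolev norms for the one-dimensional quantum harmonic oscillator with a time quasi-periodic perturbation of degree $2$. No reducibility theorem is quoted. The KAM iteration is performed for one parameter at a time, and everything that concerns the dependence on the parameter follows from a single comparison of rotation numbers. In particular, one derivative in the parameter is enough.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the long-time behavior in Sobolev spaces of the solutions to
\begin{equation}\label{eq}
\ri\partial_t u=\frac{\nu(E)}{2}H_0u+W(E,\omega t,x,-\ri\partial_x)u,\qquad x\in\R,
\end{equation}
under the following assumptions:
\begin{itemize}
\item $\omega\in\R^d$, $d\geq1$, is {\it Diophantine}: for some $\gamma>0$ and $\tau>d-1$,
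$$|\la n,\omega\ra|\geq\gamma|n|^{-\tau},\qquad\forall\ n\in\Z^d\setminus\{0\};$$
\item $E$ varies in an interval $\CI\subset\R$, bounded or not, and $\nu\in C^1(\CI,\R)$ satisfies $|\nu'|\geq l_1>0$;
\item $H_0=-\partial_x^2+x^2$ is the {\it quantum harmonic oscillator} (QHO for short);
\item the perturbation is the Weyl (that is, symmetrized) quantization of
$$W(E,\theta,x,\xi)=\frac12\big(a_{20}x^2+2a_{11}x\xi+a_{02}\xi^2\big)+b_1x+b_2\xi+c,$$
whose coefficients are real functions of $(E,\theta)\in\CI\times\T^d$, $\T^d=(\R/2\pi\Z)^d$, such that
\begin{itemize}
\item all of them are analytic in $\theta$ on the strip $|\Im\theta|<r$, where the supremum norm is denoted by $|\cdot|_r$,
\item $a_{20}$, $a_{11}$, $a_{02}$ are $C^1$ in $E$.
\end{itemize}
\end{itemize}

For $s\geq0$, let $\CH^s$ be the domain of $H_0^{s/2}$, with the norm $\|\psi\|_s=\|H_0^{s/2}\psi\|_{L^2}$. We write $f\simeq g$ if $f/g$ lies between two positive constants, and we set $D=-\ri\partial_x$. Two standard facts about these spaces will be used.
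\begin{itemize}
\item (\cite[Lemma 2.4]{YZ2004}, \cite[Proposition 2.3]{BM2018}) With constants depending only on $s$,
\begin{equation}\label{norm}
\|\psi\|_s\simeq\|\psi\|_{L^2}+\||x|^s\psi\|_{L^2}+\||D|^s\psi\|_{L^2}.
\end{equation}
\item (\cite[Theorem 1.2]{MR2017}, see also \cite{CR2006}) Let $h(t,x,\xi)$ be a real polynomial of degree at most $2$ in $(x,\xi)$ with smooth quasi-periodic coefficients, and let $h^W$ be its Weyl quantization. The equation $\ri\partial_tu=h^Wu$ has a unitary propagator $U(t)$, $U(0)={\rm Id}$, which preserves every $\CH^s$. For $\psi$ in the Schwartz space $\CS$, $U(t)\psi$ is the unique solution in $C^1(\R,\CS)$ starting from $\psi$.
\end{itemize}

\medskip

We first recall the earlier works on Eq. (\ref{eq}).

For Hamiltonians of degree $2$, the quantum dynamics is determined exactly by the classical one. This was exploited by Hagedorn-Loss-Slawny \cite{HLS86} in the time periodic case, and by Bambusi-Gr\'ebert-Maspero-Robert \cite{BGMR2018} in the time quasi-periodic case. Liang-Zhao-Zhou \cite{LZZ2021} combined it with the KAM theory of Eliasson \cite{Eli1992} and described the Sobolev norms for a.e. $E$ when $W$ is a quadratic form. Luo-Liang-Zhao \cite{LLZ2022} allowed linear terms and found the $t^{2s}$ growth.

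The quantum side of the argument has been simplified since then. The Metaplectic representation was brought in by Liang-Zhao-Zhou \cite{LZZ2024}. For reducible systems, Liang-Luo-Zhao \cite[Theorem 1.4]{LLZ2025} showed that the $\CH^s$-norm grows like the $s$-th power of the fastest classical solution, and Liang-Zhao \cite[Theorem 1.2]{LZ2026} removed the reducibility assumption. The shortest route we know to the theorem of \cite{LLZ2022} is to apply this last result. It still needs the classification of the classical linear systems in \cite[Proposition 5]{LZZ2021}, which rests on \cite{Eli1992} and assumes bounds on two derivatives in $E$.

\subsection{Growth of Sobolev norms}

We prove the main theorem of \cite{LLZ2022} in the following form.

\begin{Theorem}\label{main}
There is $\epsilon_*=\epsilon_*(\gamma,\tau,r,d,l_1)>0$ with the following property. Assume that
\begin{equation}\label{small}
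\sup_{E\in\CI}\max_{m=0,1}\{|\partial_E^ma_{20}|_r,\,|\partial_E^ma_{11}|_r,\,|\partial_E^ma_{02}|_r\}\leq\epsilon_0,\qquad0<\epsilon_0\leq\epsilon_*.
\end{equation}
Then there are closed intervals $\Lambda_k\subset\overline\CI$, $k\in\Z^d$, possibly empty or reduced to a point, whose union $\CO$ satisfies $\Leb(\CO)<\epsilon_0^{\frac1{40}}$, such that, for every real $s\geq0$ and every $u(0)\in\CH^s\setminus\{0\}$, the solution to Eq. (\ref{eq}) behaves as follows for $t\geq0$.
\begin{enumerate}
\item For a.e. $E\in\CI\setminus\CO$, $\|u(t)\|_s\simeq1$.
\item If $\Leb(\Lambda_k)>0$, then
\begin{itemize}
\item for $E\in{\rm int}\Lambda_k$, there is $\lambda>0$ such that $\|u(t)\|_s\simeq e^{\lambda st}$,
\item for $E\in\partial\Lambda_k\setminus\partial\CI$, there are $\kappa\in\R\setminus\{0\}$ and $\iota\in\R$ such that
$$\|u(t)\|_s\simeq1+|\kappa|^st^s+|\iota\kappa|^st^{2s}.$$
\end{itemize}
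\item If $\Leb(\Lambda_k)=0$, then for $E\in\Lambda_k$ there is $\iota\in\R$ such that $\|u(t)\|_s\simeq1+|\iota|^st^s$.
\end{enumerate}
The numbers $\lambda,\kappa,\iota$ depend on $E$ but not on $s$ or $u(0)$. The implicit constants depend on $E$, $s$ and $u(0)$.
\end{Theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{LLZ2022}, where the second derivatives in $E$ of $\nu$, $a_{20}$, $a_{11}$, $a_{02}$ are also assumed to be under control. As in that paper, the $\Lambda_k$'s are the level sets $\{2\rho_E=\la k,\omega\ra\}$ of the rotation number, and $\lambda$, $\kappa$, $\iota$ are read off from the reduced classical system. We only discard a level set which meets $\overline\CI$ in nothing but an endpoint of $\CI$, since it need not be a collapsed gap.
\end{remark}

\subsection{Comparison with the previous proofs}

The main simplification is on the classical side. We run the iteration for each $E$ separately, and none of the objects it produces is differentiated, or even required to be measurable, in $E$. To pass from $E$ to another parameter $E'$, we apply the conjugation built for $E$ to the system at $E'$, and squeeze the result between two constant systems. This gives one inequality, (\ref{squeeze}), which yields
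\begin{itemize}
\item the continuity of the rotation number,
\item reducibility for a.e. $E$ and on every $\Lambda_k$,
\item the type of the reduced matrix, and the Diophantine property of its eigenvalues for a.e. $E$,
\item the bound on $\Leb(\CO)$.
\end{itemize}
The rest of the proof is short as well, as summarized below.

\medskip
\begin{center}
\begin{tabular}{|p{2.3cm}|p{6.1cm}|p{5.5cm}|}
\hline
& Previous proofs & This paper\\
\hline
linear system & quoted from \cite{Eli1992, LZZ2021}, for $C^2$ families & proved, by an iteration without parameter and (\ref{squeeze})\\
\hline
forcing term & one normal form for each type \cite{LLZ2022} & one Fourier series for all types\\
\hline
Sobolev norms & explicit propagators \cite{LLZ2022}, or bounds on the Metaplectic representation \cite{LLZ2025, LZ2026} & one compactness argument for the upper and the lower bound\\
\hline
\end{tabular}
\end{center}
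\medskip

Several ingredients are not ours. Proposition \ref{quantum} is \cite[Theorem 1.2]{LZ2026} in dimension one, and the argument by homogeneity and compactness is used in \cite[Section 2]{LZ2026} for the lower bound. We only add that the flow of $H_0$ makes the required continuity evident, so that the upper bound comes at the same time and no estimate of the Metaplectic representation is needed. The iteration is a version of that of Eliasson \cite{Eli1992}, with resonances removed by rotations as in Moser-P\"oschel \cite{MP1984}. Studying a gap by perturbing the system reduced at its edge also goes back to \cite{MP1984}, and was made quantitative in \cite{HA2009, LYZZ}. The monotonicity of the rotation number and lower bounds on its derivative are classical tools \cite{JM82, DS1983, AK2015}. Our contribution is to let comparison replace all the parameter estimates in the KAM scheme.

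\medskip

Section \ref{sec_pre} relates the Sobolev norms to the classical flow and collects elementary properties of the rotation number. Section \ref{sec_red} treats the classical linear system, and Theorem \ref{main} is deduced in Section \ref{sec_growth}. Apart from textbook material, the proofs use only the two facts recalled above.

\section{Preliminaries}\label{sec_pre}

Vectors carry the Euclidean norm and matrices the operator norm. A scalar is identified with the corresponding multiple of the identity. We put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Every matrix in ${\rm sl}(2,\R)$ is $JS$ for a unique symmetric $S$, and $Z^{-1}J=JZ^\top$ for $Z\in{\rm SL}(2,\R)$.

\subsection{Classical and quantum Hamiltonians}

Let $h$ and $U(t)$ be as in the introduction. The Hamiltonian flow of $h$ from time $0$ to time $t$ is affine:
$$\phi^t(X)=\Phi(t)X+z(t),\qquad X=(x,\xi)^\top,\quad\Phi(t)\in{\rm SL}(2,\R),\quad z(t)\in\R^2.$$

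\begin{Proposition}\label{quantum}
For $s\geq0$ and $\psi\in\CH^s\setminus\{0\}$, with constants depending only on $s$ and $\psi$,
$$\|U(t)\psi\|_s\simeq\big(\|\Phi(t)\|+|z(t)|\big)^s.$$
\end{Proposition}

\begin{proof}
Let $\ell(x,\xi)$ be a real affine function and $\ell_t=\ell\circ(\phi^t)^{-1}$. Then $\partial_t\ell_t=-\{h,\ell_t\}$, where $\{h,\ell\}=\partial_\xi h\,\partial_x\ell-\partial_xh\,\partial_\xi\ell$, and the relation $[x,D]=\ri$ gives $\{h,\ell_t\}^W=\ri[h^W,\ell_t^W]$. Hence, for $f\in\CS$, $\ell_t^WU(t)f$ solves $\ri\partial_tu=h^Wu$, and so it equals $U(t)\ell^Wf$. This is the exact Egorov formula
\begin{equation}\label{egorov}
U(t)^*\,\ell^W\,U(t)=(\ell\circ\phi^t)^W\quad{\rm on}\ \CS.
\end{equation}
Write $\ell=R(x\cos\varphi+\xi\sin\varphi)+\mu$ and $\|\ell\|^2=R^2+\mu^2$. For $h=\frac12(x^2+\xi^2)$, (\ref{egorov}) gives
$$\ell^W=e^{\ri\varphi H_0/2}(Rx+\mu)e^{-\ri\varphi H_0/2}.$$
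Thus every $\ell^W$ is essentially self-adjoint on $\CS$, so (\ref{egorov}) holds for the closures, and
$$m(\ell):=\big\||\ell^W|^s\psi\big\|_{L^2}=\big\||Rx+\mu|^se^{-\ri\varphi H_0/2}\psi\big\|_{L^2}.$$
The map $\varphi\mapsto e^{-\ri\varphi H_0/2}\psi$ is continuous into $\CH^s$, hence into $L^2((1+|x|)^{2s}dx)$. By dominated convergence, the right-hand side is continuous in $(R,\mu,\varphi)$. It is positive on the compact set $\{R^2+\mu^2=1\}\times[0,2\pi]$, because $Rx+\mu\neq0$ a.e. By homogeneity, $m(\ell)\simeq\|\ell\|^s$. Now (\ref{norm}) and (\ref{egorov}) give
$$\|U(t)\psi\|_s\simeq\|\psi\|_{L^2}+m(x\circ\phi^t)+m(\xi\circ\phi^t)\simeq1+\|x\circ\phi^t\|^s+\|\xi\circ\phi^t\|^s.$$
The coefficients of $x\circ\phi^t$ and $\xi\circ\phi^t$ are the entries of $\Phi(t)$ and $z(t)$, and $\|\Phi(t)\|\geq1$.
\end{proof}

\subsection{Rotation number of linear systems}

Let $S(t)$ be a bounded continuous family of symmetric matrices. Write a non-zero solution of $X'=JS(t)X$ as $|X|v_\varphi$, where $v_\varphi=e^{\varphi J}(1,0)^\top$. The angle satisfies
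$$\varphi'=\la S(t)v_\varphi,v_\varphi\ra.$$
This scalar equation is periodic in $\varphi$, so any two solutions stay at a bounded distance, and the {\it rotation number}
$$\rho(S):=\limsup_{t\to+\infty}\frac{\varphi(t)}t$$
does not depend on the solution. By the comparison principle for scalar equations,
\begin{equation}\label{mono}
S(t)\leq\tilde S(t)\ \ \forall\ t\qquad\Longrightarrow\qquad\rho(S)\leq\rho(\tilde S).
\end{equation}
Also $\rho(\mu)=\mu$ for a scalar $\mu$.

Let $2\T^d=(\R/4\pi\Z)^d$ and $\partial_\omega=\la\omega,\nabla_\theta\ra$. For smooth $Z:2\T^d\to{\rm SL}(2,\R)$, the change of variables $X=Z(\omega t)\tilde X$ {\it conjugates} the system with matrix $A$ to the one with matrix $Z^{-1}AZ-Z^{-1}\partial_\omega Z$. We say that $Z$ has {\it degree} $k\in\Z^d$ if it lowers the rotation number of every system by $\frac12\la k,\omega\ra$. Degrees add under products, and $e^{\la n,\theta\ra J/2}$ has degree $n$. If $Z$ is everywhere positive definite, or if $\sup\|Z-1\|<1$, then it turns each vector by less than $\frac\pi2$, and so it has degree $0$.

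Now let $\Sigma$ be a constant symmetric matrix. If $\Sigma$ is not definite, then $\la\Sigma v_\varphi,v_\varphi\ra=0$ for some $\varphi$, which is a constant solution. If $\pm\Sigma>0$, put $\varrho=\pm\sqrt{\det\Sigma}$ and $P=(\Sigma/\varrho)^{-1/2}\in{\rm SL}(2,\R)$, so that $P^{-1}J\Sigma P=JP^\top\Sigma P=\varrho J$. Therefore
\begin{equation}\label{const}
\rho(\Sigma)=\pm\sqrt{\det\Sigma}\quad{\rm if}\ \pm\Sigma>0,\qquad\rho(\Sigma)=0\quad{\rm otherwise},
\end{equation}
which is a continuous function of $\Sigma$. Moreover, for definite $\Sigma$ and $n\in\Z^d$,
\begin{equation}\label{rot}
Q=Pe^{\la n,\theta\ra J/2}\ \ \text{conjugates $J\Sigma$ to}\ \ \Big(\rho(\Sigma)-\frac{\la n,\omega\ra}2\Big)J.
\end{equation}
This map has degree $n$, and $\|P^{\pm1}\|^2=\|\Sigma\|/|\rho(\Sigma)|$.

\section{Reducibility in the classical Hamiltonian}\label{sec_red}

The classical equations of motion associated with Eq. (\ref{eq}) are
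\begin{equation}\label{affine}
X'=JS_E(\omega t)X+Jb(\omega t),\qquad S_E=\nu(E)+\begin{pmatrix}a_{20}&a_{11}\\a_{11}&a_{02}\end{pmatrix},\quad b=\begin{pmatrix}b_1\\b_2\end{pmatrix}.
\end{equation}
Let $\rho_E$ be the rotation number of $t\mapsto S_E(\omega t)$, and define
$$\Lambda_k:=\overline{\{E\in{\rm int}\,\CI:\ 2\rho_E=\la k,\omega\ra\}},\qquad\CO:=\bigcup_{k\in\Z^d}\Lambda_k.$$

\begin{Proposition}\label{reduc}
Assume (\ref{small}) with $\epsilon_*$ small enough. Then the $\Lambda_k$'s are intervals and $\Leb(\CO)<\epsilon_0^{\frac1{40}}$. For a.e. $E\in\CI\setminus\CO$ and for every $E\in\CO\setminus\partial\CI$, some $Z\in C^\infty(2\T^d,{\rm SL}(2,\R))$ conjugates $JS_E$ to a constant $B\in{\rm sl}(2,\R)$ of the following type.
\begin{enumerate}
\item If $E\notin\CO$, then $\det B=\varrho^2$ with $\varrho\in\R$ and $\inf_{n\in\Z^d}(1+|n|)^{d+1}|2\varrho-\la n,\omega\ra|>0$.
\item If $\Leb(\Lambda_k)>0$, then
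\begin{itemize}
\item $\det B<0$ for $E\in{\rm int}\Lambda_k$,
\item $B=\left(\begin{smallmatrix}0&0\\\kappa&0\end{smallmatrix}\right)$ with $\kappa\neq0$ for $E\in\partial\Lambda_k\setminus\partial\CI$.
\end{itemize}
\item If $\Lambda_k=\{E\}$, then $B=0$.
\end{enumerate}
\end{Proposition}

In this section, $C$ stands for constants depending only on $\gamma,\tau,r,d,l_1$.

\subsection{Iteration at a fixed parameter}

For a matrix-valued function on $\T^d$, we use the submultiplicative norm
$$[F]_N:=\sum_{n\in\Z^d}\|\hat F_n\|e^{|n|/N}.$$
Put $N_{-1}=\max\{2,2/r\}$. By analyticity, $[S_E-\nu(E)]_{N_{-1}}\leq\delta_0:=C\epsilon_0$. For $j\geq0$, set
$$\delta_{j+1}=\delta_j^{3/2},\qquad\eta_j=\delta_j^{1/10},\qquad N_j=|\ln\delta_j|\,N_{j-1},\qquad L_j=N_0N_1\cdots N_j.$$
Since $\ln L_j\leq C(j+1)^3\ln|\ln\delta_0|$ and $|\ln\delta_j|=(3/2)^j|\ln\delta_0|$,
\begin{equation}\label{scales}
\frac{\ln L_j}{|\ln\delta_j|}\to0\quad\text{as $j\to\infty$, and uniformly in $j$ as $\epsilon_0\to0$.}
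\end{equation}
We can therefore choose $\epsilon_*$ so that each factor of the form $CN_j^C$ or $CL_j^C$ met below is at most $\delta_j^{-1/20}$. In particular,
\begin{equation}\label{dio}
|\la n,\omega\ra|\geq5\eta_j,\qquad0<|n|\leq3N_j.
\end{equation}

\begin{Lemma}\label{kam}
Fix $E\in\CI$. There are smooth maps $Z_j:2\T^d\to{\rm SL}(2,\R)$ of degree $k_j$ which conjugate $JS_E$ to $J\Sigma_j+F_j$, with $\Sigma_j$ constant and symmetric, $F_j:\T^d\to{\rm sl}(2,\R)$, and
$$Z_0=1,\quad k_0=0,\quad\Sigma_0=\nu(E),\qquad[F_j]_{N_{j-1}}\leq\delta_j,\quad\sup\|Z_{j+1}\|^2\leq L_j^{\tau+1}.$$
Each step $j\geq0$ is of one of two kinds:
\begin{itemize}
\item {\rm non-resonant:} $k_{j+1}=k_j$, $\|\Sigma_{j+1}-\Sigma_j\|\leq\delta_j$, and $Z_{j+1}=Z_je^{Y_j}$ with $[Y_j]_{N_j}\leq\delta_j^{1/2}$;
\item {\rm resonant:} $0<|k_{j+1}-k_j|\leq N_j$ and $\|\Sigma_{j+1}\|\leq\eta_j$.
\end{itemize}
\end{Lemma}

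\begin{proof}
Assume that the first $j$ steps are done. We drop the index $j$ and write $[\cdot]$ for $[\cdot]_{N_j}$. By the above alternative, $\Sigma$ lies within $\eta_0+\sum_i\delta_i\leq1$ of a scalar. Split $F=G+T$, where $G$ collects the modes $|n|\leq N$. Then $[G]\leq\delta$ and $[T]\leq\delta e^{1-N_j/N_{j-1}}=e\delta^2$.

\smallskip\noindent{\it Removal of the resonance.}
The step is called resonant if $|2\rho(\Sigma)-\la n,\omega\ra|<\eta$ for some $0<|n|\leq N$. In this case $|\rho(\Sigma)|\geq\gamma N^{-\tau}/4$, so $\Sigma$ is definite, and we take $Q$ as in (\ref{rot}). The eigenvalues of $\Sigma$ differ by at most $2$ and $\rho(\Sigma)$ lies between them, so $\|P^{\pm1}\|^2\leq1+2/|\rho(\Sigma)|\leq CN^\tau$. The new constant part is $J\tilde\Sigma$, with $\tilde\Sigma$ a scalar of modulus less than $\eta/2$. If the step is non-resonant, we take $Q=1$ and $\tilde\Sigma=\Sigma$.

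In both cases $Q$ conjugates $J\Sigma+F$ to $J\tilde\Sigma+\tilde G+\tilde T$, where $\tilde G=Q^{-1}GQ$ and $\tilde T=Q^{-1}TQ$. Conjugation by $e^{\la n,\theta\ra J/2}$ shifts Fourier modes by $0$ or $\pm n$ and multiplies $[\cdot]$ by at most $4e$. Hence $\tilde G$ and $\tilde T$ are defined on $\T^d$, $\tilde G$ has only modes $|m|\leq2N$, and
$$[\tilde G]\leq CN^\tau\delta,\qquad[\tilde T]\leq CN^\tau\delta^2.$$

\noindent{\it Homological equation.}
Let $\ad\,Y=J\tilde\Sigma Y-YJ\tilde\Sigma$. The imaginary parts of the eigenvalues of $\ad$ on ${\rm sl}(2,{\mathbb C})$ are $0$ and $\pm2\rho(\tilde\Sigma)$. By (\ref{dio}) and the definition of resonance, in both cases they are at distance at least $\eta$ from $\la m,\omega\ra$ for every mode $m\neq0$ of $\tilde G$. The commutator with $J$ is skew-Hermitian for the Hilbert-Schmidt product, and $\tilde\Sigma$ is within $1$ of a scalar, so the Hermitian part of $\ad$ has norm at most $2$. In an orthonormal basis in which $\ad$ is triangular, its off-diagonal entries are thus bounded by $4$. It follows that $\|(\ri\la m,\omega\ra-\ad)^{-1}\|\leq C\eta^{-3}$ for these $m$.

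Consequently, with $\CD=\partial_\omega-\ad$ and $\bar G$ the mean of $\tilde G$, the equation $\CD Y=\tilde G-\bar G$ has a solution $Y:\T^d\to{\rm sl}(2,\R)$ of mean zero with
$$[Y]\leq C\eta^{-3}[\tilde G]\leq CN^\tau\delta^{7/10}\leq\delta^{1/2}.$$

\noindent{\it New error.}
The map $e^Y$ has degree $0$ and conjugates $J\tilde\Sigma+\tilde G+\tilde T$ to $J\tilde\Sigma+\bar G+F_{j+1}$, where
$$F_{j+1}=\big(e^{-Y}\tilde Ge^Y-\tilde G\big)+e^{-Y}\tilde Te^Y-\big(e^{-Y}\CD e^Y-\CD Y\big).$$
As $\CD$ is a derivation, $[\CD(Y^l)]\leq l[Y]^{l-1}[\tilde G]$ for $l\geq1$. Expanding the exponentials, we get
$$[F_{j+1}]\leq C\big([Y][\tilde G]+[\tilde T]\big)\leq CN^{2\tau}\delta^{17/10}\leq\delta^{3/2}.$$
Set $J\Sigma_{j+1}=J\tilde\Sigma+\bar G$ and $Z_{j+1}=Z_jQe^Y$. In the non-resonant case $\|\bar G\|\leq\delta$. In the resonant case $k_{j+1}=k_j+n$ and $\|\Sigma_{j+1}\|\leq\eta/2+CN^\tau\delta\leq\eta$. Finally, $\sup\|Qe^Y\|^2\leq CN^\tau\leq N^{\tau+1}$, since $N\geq|\ln\delta_0|$.
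\end{proof}

\subsection{Comparison between two parameters}

Changing $E$ into $-E$ if necessary, we assume $\nu'\geq l_1$. For $E,E'\in\CI$, put $\sigma=\nu(E')-\nu(E)$. If $\epsilon_*\leq l_1/4$, then on $\T^d$
\begin{equation}\label{twist}
\|S_{E'}-S_E-\sigma\|\leq2\epsilon_0|E'-E|\leq|\sigma|/2.
\end{equation}
By (\ref{mono}), $\rho_E$ is non-decreasing in $E$, and hence the $\Lambda_k$'s are intervals.

\begin{Lemma}\label{compare}
Let $Z$, of degree $k$, conjugate $JS_E$ to $J\Sigma+F$, where $\Sigma$ is constant, $\sup\|F\|\leq\delta$ and $\sup\|Z\|^2\leq M$. Given $E'\in\CI$, let $\sigma_-\leq\sigma_+$ be the two numbers $\sigma/(2M)$ and $2M\sigma$. Then
\begin{equation}\label{squeeze}
\rho(\Sigma+\sigma_--\delta)\ \leq\ \rho_{E'}-\frac{\la k,\omega\ra}2\ \leq\ \rho(\Sigma+\sigma_++\delta).
\end{equation}
\end{Lemma}

\begin{proof}
The same $Z$ conjugates $JS_{E'}$ to $J\big(\Sigma+Z^\top(S_{E'}-S_E)Z\big)+F$. We have $M^{-1}\leq Z^\top Z\leq M$, so (\ref{twist}) gives $\sigma_-\leq Z^\top(S_{E'}-S_E)Z\leq\sigma_+$. It remains to apply (\ref{mono}).
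\end{proof}

\subsection{Proof of Proposition \ref{reduc}}\

\smallskip\noindent{\bf Step 1. Continuity.}
Fix $E$ and apply (\ref{squeeze}) with $Z=Z_j$, both at $E'$ and at $E$ itself:
$$\limsup_{E'\to E}|\rho_{E'}-\rho_E|\leq\rho(\Sigma_j+\delta_j)-\rho(\Sigma_j-\delta_j).$$
The sequence $\Sigma_j$ is bounded, so the right-hand side tends to $0$ by (\ref{const}). Thus $\rho_E$ is continuous, and $2\rho_E=\la k,\omega\ra$ on $\Lambda_k\setminus\partial\CI$.

\smallskip\noindent{\bf Step 2. Finitely many resonances.}
Let $\CR_j$ be the set of $E\in\CI$ for which step $j$ is resonant. For $E\in\CR_j$, apply (\ref{squeeze}) with $Z=Z_{j+1}$ and $M=L_j^{\tau+1}$. Since $\|\Sigma_{j+1}\|+\delta_{j+1}\leq2\eta_j$,
\begin{equation}\label{res}
\sigma_--2\eta_j\leq\rho_{E'}-\frac{\la k_{j+1},\omega\ra}2\leq\sigma_++2\eta_j,\qquad\text{and in particular}\quad\Big|\rho_E-\frac{\la k_{j+1},\omega\ra}2\Big|\leq2\eta_j.
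\end{equation}
If $E<E'$ both lie in $\CR_j$ and have the same $k_{j+1}$, the first inequality for $E$ and the last one for $E'$ give $l_1(E'-E)/(2M)\leq4\eta_j$. As $|k_{j+1}|\leq N_0+\dots+N_j\leq2N_j$, the set $\CR_j$ is covered by $CN_j^d$ intervals of length $CL_j^{\tau+1}\eta_j$. Its outer measure therefore satisfies
\begin{equation}\label{meas}
\Leb(\CR_j)\leq\delta_j^{1/20}.
\end{equation}
By the Borel-Cantelli lemma, a.e. $E$ has finitely many resonant steps.

The same is true for every $E$ with $2\rho_E=\la k,\omega\ra$. Indeed, if step $j$ is resonant and $N_j\geq|k|$, then $|k-k_{j+1}|\leq3N_j$, and $|\la k-k_{j+1},\omega\ra|\leq4\eta_j$ by (\ref{res}). So $k_{j+1}=k$ by (\ref{dio}). The next resonant step would also end at degree $k$, while it must change the degree. Hence there is none.

\smallskip\noindent{\bf Step 3. Convergence.}
Let $E\in{\rm int}\,\CI$ have finitely many resonant steps. For large $j$, $k_j$ equals a constant $k_*$ and $Z_{j+1}=Z_je^{Y_j}$. For each $l$, the norms $\|Y_j\|_{C^l}\leq C_lN_j^l\delta_j^{1/2}$ are summable by (\ref{scales}). Hence $Z_j\to Z$ in $C^\infty$, $\Sigma_j\to\Sigma$, and $Z$ conjugates $JS_E$ to $B=J\Sigma$. Since $Z_j^{-1}Z\to1$ uniformly, $Z$ has degree $k_*$, and
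\begin{equation}\label{limit}
\rho_E=\frac{\la k_*,\omega\ra}2+\rho(\Sigma).
\end{equation}
Let $\mu_1\leq\mu_2$ be the eigenvalues of $\Sigma$, and $f(y)=\rho(\Sigma+y)$. By (\ref{const}), $f$ vanishes on $K=[-\mu_2,-\mu_1]$, and outside $K$
$$f'(y)=\frac{|\mu_1+y|+|\mu_2+y|}{2\sqrt{(\mu_1+y)(\mu_2+y)}}\geq1.$$
With $\delta=0$ and $M=\sup\|Z\|^2$, the inequality (\ref{squeeze}) becomes
\begin{equation}\label{local}
f(\sigma_-)-f(0)\leq\rho_{E'}-\rho_E\leq f(\sigma_+)-f(0).
\end{equation}

\noindent{\bf Step 4. The intervals $\Lambda_k$.}
Let $E\in\Lambda_k\setminus\partial\CI$. Step 3 applies to it by Steps 1 and 2. By (\ref{local}), $\Lambda_k$ contains a right (resp. left) neighborhood of $E$ if and only if $K$ contains a right (resp. left) neighborhood of $0$. There are three possibilities.
\begin{itemize}
\item If $E\in{\rm int}\Lambda_k$, then $\mu_1<0<\mu_2$, that is, $\det B<0$.
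\item If $E$ is an endpoint of $\Lambda_k$ and $\Leb(\Lambda_k)>0$, then exactly one of $\mu_1,\mu_2$ vanishes. A further constant rotation turns $\Sigma$ into ${\rm diag}(-\kappa,0)$ with $\kappa\neq0$, and $B$ into $\left(\begin{smallmatrix}0&0\\\kappa&0\end{smallmatrix}\right)$.
\item If $\Lambda_k=\{E\}$, then $\Sigma$ is zero or definite. In the latter case $2\rho(\Sigma)=\la k-k_*,\omega\ra$ by (\ref{limit}), and (\ref{rot}) with $n=k-k_*$ conjugates $B$ to $0$.
\end{itemize}
This proves (2) and (3).

If $E\in{\rm int}\Lambda_k$, then $\rho(\Sigma)=0$, so $k_*=k$ by (\ref{limit}). For $k\neq0$, some step must then be resonant, so ${\rm int}\Lambda_k\subset\bigcup_j\CR_j$. For $k=0$, we use $|\rho_E-\nu(E)|\leq2\epsilon_0$, which follows from (\ref{mono}) and gives $\Leb(\Lambda_0)\leq4\epsilon_0/l_1$. By (\ref{meas}), for $\epsilon_*$ small enough,
$$\Leb(\CO)\leq\frac{4\epsilon_0}{l_1}+\sum_{j\geq0}\delta_j^{1/20}\leq C\epsilon_0^{\frac1{20}}<\epsilon_0^{\frac1{40}}.$$

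\noindent{\bf Step 5. The complement of $\CO$.}
Let $\mathcal E$ be the set of $E\in{\rm int}\,\CI\setminus\CO$ with finitely many resonant steps. It has full measure in $\CI\setminus\CO$. For $E\in\mathcal E$, (\ref{limit}) shows that $\varrho:=\rho(\Sigma)\neq0$, so $\det B=\varrho^2$ and $0\notin K$. By (\ref{local}), there is an integer $m\geq1$, depending on $E$, such that
$$|\rho_{E'}-\rho_E|\geq\frac{|E'-E|}m\qquad\text{for all $E'\in\CI$ with}\ |E'-E|\leq\frac1m.$$
Sort the points of $\mathcal E$ according to $m$, and cut each class into pieces of diameter at most $1/m$. We obtain countably many sets on each of which $E\mapsto\rho_E$ has a Lipschitz inverse. Hence the preimage in $\mathcal E$ of a null set is null. The set
$$\Big\{y\in\R:\ \inf_{n\in\Z^d}(1+|n|)^{d+1}|2y-\la n,\omega\ra|=0\Big\}$$
is null, because $\sum_n(1+|n|)^{-d-1}<\infty$, and it is invariant under translation by $\frac12\la k_*,\omega\ra$. So, for a.e. $E\in\mathcal E$, it contains neither $\rho_E$ nor $\varrho$. This proves (1).\qed

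\section{Growth of Sobolev norms via reducibility}\label{sec_growth}

\begin{proof}[Proof of Theorem \ref{main}]
A degenerate $\Lambda_k$ lies in ${\rm int}\,\CI$ by definition, so Proposition \ref{reduc} covers all the parameters in the statement. Take $Z$ and $B$ from that proposition, and let
$$p(\theta)=Z(\theta)^{-1}Jb(\theta)=\sum_{n\in\Z^d}\hat p_ne^{\frac\ri2\la n,\theta\ra}.$$
The flow of (\ref{affine}) is given by
$$\Phi(t)=Z(\omega t)e^{tB}Z(0)^{-1},\qquad z(t)=Z(\omega t)y(t),\qquad\text{where}\quad y'=By+p(\omega t),\quad y(0)=0.$$
For $n\neq0$, the modulus of
$$\det\Big(\frac\ri2\la n,\omega\ra-B\Big)=\det B-\frac{\la n,\omega\ra^2}4$$
is bounded below by a constant times a negative power of $|n|$. This follows from the Diophantine condition on $\omega$ if $\det B\leq0$, and from Proposition \ref{reduc} (1) if $\det B>0$. Since $p$ is smooth, the series
$$q(\theta)=\sum_{n\neq0}\Big(\frac\ri2\la n,\omega\ra-B\Big)^{-1}\hat p_n\,e^{\frac\ri2\la n,\theta\ra}$$
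defines a smooth solution of $\partial_\omega q=Bq+p-\hat p_0$. Therefore
$$y(t)=q(\omega t)-e^{tB}q(0)+w(t),\qquad w(t):=\int_0^te^{t'B}\hat p_0\,dt'.$$
The first two terms are $O(\|e^{tB}\|)$, since $\|e^{tB}\|\geq1$, and $Z^{\pm1}$ is bounded. Proposition \ref{quantum} now gives
$$\|u(t)\|_s\simeq\big(\|e^{tB}\|+|w(t)|\big)^s,$$
and the four rates can be read off.
\begin{itemize}
\item If $\det B\neq0$, then $w(t)=(e^{tB}-1)B^{-1}\hat p_0=O(\|e^{tB}\|)$. Hence $\|u(t)\|_s\simeq1$ when $\det B>0$, and $\|u(t)\|_s\simeq e^{\lambda st}$ with $\lambda=\sqrt{-\det B}$ when $\det B<0$.
\item If $B=\left(\begin{smallmatrix}0&0\\\kappa&0\end{smallmatrix}\right)$ with $\kappa\neq0$, then $\|e^{tB}\|\simeq1+|\kappa|t$ and $w(t)=t\hat p_0+\frac{t^2}2(0,\iota\kappa)^\top$, where $\iota$ is the first component of $\hat p_0$. Hence $\|u(t)\|_s\simeq(1+|\kappa|t+|\iota\kappa|t^2)^s$.
\item If $B=0$, then $w(t)=t\hat p_0$, and $\|u(t)\|_s\simeq(1+\iota t)^s$ with $\iota=|\hat p_0|$.\qedhere
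\end{itemize}
\end{proof}

\begin{remark}
The limit for the Stark operator in \cite[Theorem 1.2]{LLZ2022} follows from the continuity of the function $m$ in the proof of Proposition \ref{quantum}. For $h=\xi^2+ax$ we have $x\circ\phi^t=x+2t\xi-at^2$, so that, as $t\to\infty$,
$$t^{-2s}\big\||x|^sU(t)\psi\big\|_{L^2}=m\big(t^{-2}x+2t^{-1}\xi-a\big)\to|a|^s\|\psi\|_{L^2}.$$
\end{remark}

\end{document}
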